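\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\dB}{\dot B}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Lifespan for the inviscid Boussinesq system]
{A short proof of the lifespan bound for the inviscid Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R. Danchin's double logarithmic lower bound for the lifespan of solutions to the two-dimensional inviscid Boussinesq system, in all the Besov spaces for which it was stated. Neither paradifferential calculus nor the theory of transport equations in Besov spaces is needed: the argument rests on two elementary lemmas on convolutions and one scalar differential inequality. It also yields a scale invariant form of the bound, with an absolute constant.
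\end{abstract}

\maketitle

\section*{Introduction}

A planar perfect fluid driven by buoyancy obeys the \emph{inviscid Boussinesq system}
\begin{equation}\label{eq:B}
\left\{\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta=0,\\[1ex]
\partial_tu+u\cdot\nabla u+\nabla P=\theta e_2,\\[1ex]
\div u=0,
\end{array}\right.
\end{equation}
where $u$ is the velocity, $P$ the pressure, $\theta$ the relative temperature and $e_2=(0,1)$. The vorticity $\omega:=\partial_1u^2-\partial_2u^1$ satisfies
\begin{equation}\label{eq:vort}
\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta.
\end{equation}

If $\theta\equiv0$, the vorticity is merely transported and regular solutions are global. This remains true in critical Besov spaces, by the works of M. Vishik \cite{V} and of T. Hmidi and S. Keraani \cite{HK}. In \cite[Theorem 1.2]{D}, R. Danchin proved that for a small initial temperature, of size $\eta$, the lifespan is at least of order $\log|\log\eta|$. His result is stated in every Besov space $B^s_{p,q}$ with $1\le p,q\le\infty$ and
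\begin{equation}\label{eq:C}
s>1+\frac2p\qquad\text{or}\qquad s=1+\frac2p\ \text{ and }\ q=1,
\end{equation}
and the bound involves only critical norms of the data.

More elementary approaches have since been found by H. Bae, M. Lopes Filho, A. Mazzucato and H. Nussenzveig Lopes \cite{BLMN} and, on the torus, by A. Pan \cite{P}. Both require subcritical Sobolev norms, and both give three logarithms instead of two. We know of no proof of the full statement other than the original one.

That proof plays the linear growth of $\omega$ in $B^0_{\infty,1}$ against the exponential growth of $\nabla\theta$ in the same space. The two growth estimates are quoted from the theory of transport equations and combined by a bootstrap. The return to $B^s_{p,q}$ is a separate continuation theorem, based on two commutator estimates obtained from Bony's decomposition. We keep Danchin's guiding idea and simplify what supports it, in three ways.
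\begin{enumerate}
\item A single commutator inequality gives the growth of $\nabla\theta$, gives the continuation, and takes care of the pressure. To prove it, we split each factor once and integrate by parts once.
\item Using homogeneous norms removes all Lebesgue norms from the nonlinear part of the argument.
\item The bootstrap is replaced by a linear differential inequality.
\end{enumerate}
The only other ingredient is Vishik's composition estimate, whose short proof we reproduce.

Section \ref{s:main} contains the statement and all the a priori estimates. They prove the theorem if local well-posedness in $B^s_{p,q}$ is granted, as it is in \cite{D}. So as not to rely on this, we construct the solution in Section \ref{s:limit} by a routine passage to the limit. The Appendix recalls the definition of Besov spaces and proves the two lemmas. The axisymmetric flows also studied in \cite{D} are not considered here.

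\medbreak
We use the following notation.
\begin{itemize}
\item $C$ is a constant which may change from line to line, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.
\item $\cP$ is the Leray projector, and $D_t:=\partial_t+u\cdot\nabla$.
\item $S_j$ and $\ddj$ ($j\in\Z$) are the low frequency cut-offs and the homogeneous dyadic blocks defined in the Appendix.
\end{itemize}

\section{The lifespan of the solutions}\label{s:main}

\subsection{The main statement}

Let $(s,p,q)$ satisfy \eqref{eq:C}, and let $(\theta_0,u_0)\in B^s_{p,q}$ with $\div u_0=0$. If $1<p<\infty$, we set $r=p$. If $p\in\{1,\infty\}$, we assume that $(\nabla\theta_0,\omega_0)\in L^r$ for some $1<r<\infty$.

The \emph{lifespan} $T^*$ is the supremum of the times $T$ such that \eqref{eq:B} has, for some pressure, a solution with these data which is continuous on $[0,T]$ with values in $B^s_{p,q}$ (weakly if $q=\infty$), and has $(\nabla\theta,\nabla u)$ bounded in $L^r$.

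One case calls for a convention. If $p\in\{1,\infty\}$, the field $b:=\cP(\theta_0e_2)$ may fail to be in $L^p$, and the velocity then cannot remain in $L^p$ (see the second comment below). For such \emph{exceptional data}, we ask instead for a solution which is continuous in $(t,x)$ and for which
$$
N(t):=\|\theta(t)\|_{B^s_{p,q}}+\|u(t)\|_{\dB^s_{p,q}}+\|(\nabla\theta,\nabla u)(t)\|_r
$$
is bounded. The full norm of the solution is equivalent to $N(t)+\|u(t)\|_p$.

\begin{theorem}\label{th:main}
Let $\Omega_0:=\|\omega_0\|_{B^0_{\infty,1}\cap L^r}$ and $\Theta_0:=\|\nabla\theta_0\|_{B^0_{\infty,1}\cap L^r}$. There is a constant $C$, depending only on $r$, such that
\begin{equation}\label{eq:Danchin}
T^*\ge\frac1{C\Omega_0}\log\biggl(1+\frac12\log\biggl(1+\frac{C\Omega_0^2}{\Theta_0}\biggr)\biggr).
\end{equation}
More precisely, there is an absolute constant $K\ge1$ such that, whenever $A>0$ and $\eps>0$ satisfy
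\begin{equation}\label{eq:data}
\|\omega_0\|_{\dB^0_{\infty,1}}\le A\quad\text{and}\quad\|\nabla\theta_0\|_{\dB^0_{\infty,1}}\le\eps^2,
\end{equation}
we have
\begin{equation}\label{eq:T0}
T^*\ge T_0:=\frac1{KA}\log\biggl(1+\log\biggl(1+\frac A\eps\biggr)\biggr).
\end{equation}
\end{theorem}

We make two comments on this statement.
\begin{enumerate}
\item[1.] Inequality \eqref{eq:Danchin} is Danchin's bound. Inequality \eqref{eq:T0} respects the scalings of the system and does not degenerate for small vorticity: $T_0$ tends to $1/(K\eps)$ as $A\to0$. Letting $\eps\to0$ gives $T^*=\infty$ if $\nabla\theta_0=0$.
\item[2.] The need for a convention, which is not mentioned in \cite{D}, can be read from \eqref{eq:u} below: if $u$ is bounded in $B^s_{p,q}$ on some time interval, then $b\in L^p$. (For $p=\infty$, $b$ is a $BMO$ field defined up to a constant.) For $p=1$ this fails as soon as $\int\theta_0\,dx\ne0$, since $\widehat b$ is then discontinuous at the origin. A similar effect is studied in \cite{BS} for the viscous system.
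\end{enumerate}

Let us check at once that \eqref{eq:T0} implies \eqref{eq:Danchin}. By \eqref{eq:embed}, we may take $A=c\,\Omega_0$ and $\eps=c\sqrt{\Theta_0}$, where $c\ge1$ depends only on $r$. Put $y:=\Omega_0/\sqrt{\Theta_0}$, $\lambda:=cK$ and $F(y):=\log(1+\log(1+y))$, so that $T_0=F(y)/(\lambda\Omega_0)$. As $F$ is concave and $F(0)=0$,
$$
\log\bigl(1+\tfrac12\log(1+\lambda^2y^2)\bigr)\le F(\lambda y)\le\lambda F(y).
$$
This gives \eqref{eq:Danchin} with $C=\lambda^2$.

In the rest of this section, a \emph{smooth solution} is one which is continuous in time with values in $W^{m,1}$ for all $m$. Smoothness serves only to make the norms finite.

\subsection{Propagation of regularity}

Applying $\ddj$ to the first equation of \eqref{eq:B} and $\cP\ddj$ to the second one, we get
\begin{equation}\label{eq:blocks}
D_t\ddj\theta=[u\cdot\nabla,\ddj]\theta,\qquad
D_t\ddj u=[u\cdot\nabla,\cP\ddj]u+\cP\ddj(\theta e_2).
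\end{equation}
The flow of $u$ preserves the measure, so $\|f(t)\|_p\le\|f(0)\|_p+\int_0^t\|D_tf\|_p\,d\tau$. We apply this to \eqref{eq:blocks}, multiply by $2^{j\sigma}$, take the $\ell^q$ norm and bound both commutators by Lemma \ref{l:com}. For all $\sigma>0$ and $1\le p,q\le\infty$, this yields
\begin{align}
\|\theta(t)\|_{\dB^\sigma_{p,q}}&\le\|\theta_0\|_{\dB^\sigma_{p,q}}
+C\int_0^t\bigl(\|\nabla u\|_\infty\|\theta\|_{\dB^\sigma_{p,q}}+\|\nabla\theta\|_\infty\|u\|_{\dB^\sigma_{p,q}}\bigr)\,d\tau,\label{eq:tame1}\\
\|u(t)\|_{\dB^\sigma_{p,q}}&\le\|u_0\|_{\dB^\sigma_{p,q}}
+C\int_0^t\bigl(\|\nabla u\|_\infty\|u\|_{\dB^\sigma_{p,q}}+\|\theta\|_{\dB^\sigma_{p,q}}\bigr)\,d\tau.\label{eq:tame2}
\end{align}

\begin{proposition}\label{p:prop}
Let $(\theta,u)$ be a smooth solution on $[0,T[$, $T<\infty$, such that $\|(\nabla\theta,\nabla u)(t)\|_\infty\le M_0$. Then $N(t)$ is bounded in terms of $T$, $M_0$, $N(0)$ and the exponents only. So is $\|u(t)\|_p$, if the bound may also depend on $\|(u_0,b)\|_p$.
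\end{proposition}

\begin{proof}
Let $M$ denote bounds of the stated kind. Gronwall's lemma, applied to the sum of \eqref{eq:tame1} and \eqref{eq:tame2} with $\sigma=s$, bounds $(\theta,u)$ in $\dB^s_{p,q}$. As $\theta$ is transported, $\|\theta\|_p$ is constant and $\|\nabla\theta(t)\|_r\le e^{M_0t}\|\nabla\theta_0\|_r$. Then \eqref{eq:vort} bounds $\|\omega\|_r$, hence $\|\nabla u\|_r$ by the Calder\'on--Zygmund inequality. Thus $N\le M$.

It remains to bound $\|S_0u\|_p$. Writing $\theta(t)=\theta_0-\int_0^tu\cdot\nabla\theta\,d\tau$ in the buoyancy term, we find
\begin{equation}\label{eq:u}
\partial_tu=b-\cP G,\qquad G(t):=(u\cdot\nabla u)(t)+e_2\int_0^tu\cdot\nabla\theta\,d\tau.
\end{equation}
If $p>1$, then $r\le p$. Since $\|u\|_\infty\le C(\|S_0u\|_p+M_0)$, we have
$$
\|S_0\cP G(t)\|_p\le C\|G(t)\|_r\le M\sup_{\tau\le t}\|u(\tau)\|_\infty\le M\Bigl(1+\sup_{\tau\le t}\|S_0u(\tau)\|_p\Bigr),
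$$
and Gronwall's lemma applies. If $p=1$, the energy inequality bounds $\|(\theta,u)\|_2$, so that $G=\div H$ with $\|H\|_1\le M$. As $S_0\cP\div$ is bounded on $L^1$, we are done.
\end{proof}

\begin{remark}\label{r:time}
The same computations bound the $\ell^q$ norm of the sequence $2^{js}\sup_t\|\ddj(\theta,u)(t)\|_p$. Once $\|u\|_p$ is controlled, they also bound $\partial_tS_j(\theta,u)$ in $L^p$ for each fixed $j$.
\end{remark}

\subsection{The lower bound}

Here is the core of the proof.

\begin{proposition}\label{p:lip}
There is an absolute constant $K\ge1$ with the following property. If $(\theta,u)$ is a smooth solution on $[0,T[$ satisfying \eqref{eq:data}, and $T<T_0$, then $\|(\nabla\theta,\nabla u)(t)\|_\infty$ is bounded in terms of $T$, $A$ and $\eps$ only.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Set
$$
\Omega(t):=\|u(t)\|_{\dB^1_{\infty,1}},\quad
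\Theta(t):=\|\theta(t)\|_{\dB^1_{\infty,1}},\quad
W(t):=\eps t+\int_0^t\Omega\,d\tau.
$$
By \eqref{eq:equiv} and \eqref{eq:embed}, $\|\nabla u\|_\infty\le C\Omega$ and $\|\nabla\theta\|_\infty\le C\Theta$. Hence \eqref{eq:tame1} with $(\sigma,p,q)=(1,\infty,1)$ gives $\Theta(t)\le\Theta(0)+C\int_0^t\Omega\Theta\,d\tau$. Therefore
\begin{equation}\label{eq:Theta}
\Theta\le C\eps^2e^{CW}\quad\text{and, as $\eps t\le W$,}\quad\int_0^t\Theta\,d\tau\le C\eps We^{CW}.
\end{equation}

Let $\phi_{\tau,t}$ send the position of a particle at time $t$ to its position at time $\tau\le t$. This map preserves the measure, and $\|\nabla\phi_{\tau,t}^{\pm1}\|_\infty\le e^{CW(t)}$. By \eqref{eq:vort},
$$
\omega(t)=\omega_0\circ\phi_{0,t}+\int_0^t\partial_1\theta(\tau)\circ\phi_{\tau,t}\,d\tau,
$$
so Lemma \ref{l:vishik} and \eqref{eq:Theta} give
\begin{equation}\label{eq:Omega}
\Omega\le C(1+W)\bigl(A+\eps We^{CW}\bigr).
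\end{equation}
Now $W'=\eps+\Omega$. Thus a large enough absolute multiple $Z$ of $W$ satisfies
$$
Z'\le KA\bigl(1+Z+\delta e^Z\bigr),\qquad Z(0)=0,\qquad\delta:=\eps/A.
$$
We change the unknown to
$$
Y:=\int_0^Z\frac{dz}{1+\delta e^z},\qquad\text{noting that}\quad\int_0^\infty\frac{dz}{1+\delta e^z}=\log\Bigl(1+\frac A\eps\Bigr).
$$
The integrand decreases, so $Z\le Y(1+\delta e^Z)$, and consequently
$$
Y'=\frac{Z'}{1+\delta e^Z}\le KA(1+Y).
$$
It follows that $Y\le e^{KAT}-1$, and this is less than $\log(1+A/\eps)$ precisely because $T<T_0$. Hence $Z$ is bounded in terms of $T$, $A$ and $\eps$. By \eqref{eq:Theta} and \eqref{eq:Omega}, so are $\Theta$ and $\Omega$.
\end{proof}

Together, Propositions \ref{p:prop} and \ref{p:lip} show that the norm of a solution cannot blow up before $T_0$. This is \eqref{eq:T0}, up to the existence question to which we now turn.

\section{Construction of the solution}\label{s:limit}

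We use only the Sobolev theory of D. Chae and H.-S. Nam \cite{CN}, in the following form. \emph{If $(\theta_0,u_0)\in H^m$ for all $m$ and $\div u_0=0$, then \eqref{eq:B} has a unique maximal solution which is continuous with values in every $H^m$. If its existence time is finite, then $\|(\nabla\theta,\nabla u)(t)\|_\infty$ is unbounded.}

Suppose that the data are Schwartz functions whose spectrum avoids the origin. Then $b$ is also a Schwartz function, and the solution is smooth in our sense. Indeed, $u\cdot\nabla\theta$ and $G$ in \eqref{eq:u} are divergences of functions lying in every $W^{m,1}$, and $\cP\div$ maps $W^{m+2,1}$ to $W^{m,1}$. By Proposition \ref{p:lip}, this solution exists on $[0,T_0[$.

\subsection{Approximation of the data}

Fix a real Schwartz function $\rho$ with $\rho(0)=1$ and spectrum in $B(0,1/4)$. For $n\ge1$, set
$$
J_nf:=\rho(4^{-n}\cdot)(S_n-S_{-n})f=\sum_{-n<j\le n}\rho(4^{-n}\cdot)\ddj f.
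$$
The $j$-th term has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. There, $\cP$ acts as a convolution at scale $2^{-j}$, whose commutator with $\rho(4^{-n}\cdot)$ has norm $O(2^{-j}4^{-n})$. Hence, in every Lebesgue norm,
\begin{gather*}
\|J_nf\|\le C\|f\|,\qquad\|\ddk J_nf\|\le C\sum_{|j-k|\le3}\|\ddj f\|,\\
\|[\nabla,J_n]f\|\le C2^{-n}\|\nabla f\|,\qquad\|[\cP,J_n]f\|\le C2^{-n}\|f\|.
\end{gather*}
So the data $(\theta_0^n,u_0^n):=(J_n\theta_0,\cP J_nu_0)$ are Schwartz functions with spectrum away from the origin. They are bounded in $B^s_{p,q}$ and their gradients are bounded in $L^r$. Except for exceptional data, $\cP(\theta_0^ne_2)$ is bounded in $L^p$. Finally, they satisfy \eqref{eq:data} with $(CA,C\eps)$ in place of $(A,\eps)$ for an absolute $C$, which amounts to enlarging $K$.

These data tend locally uniformly to $(\theta_0,u_0)$ if $p<\infty$. If $p=\infty$, this holds along a subsequence and up to additive constants, since $S_{-n}(\theta_0,u_0)$ is bounded and its gradient tends to $0$. Such constants are harmless: the pressure absorbs one added to $\theta$, and a Galilean transformation removes one added to $u$.

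\subsection{Passing to the limit}

Fix $T<T_0$. The corresponding smooth solutions $(\theta^n,u^n)$ exist on $[0,T]$ and satisfy the bounds of Propositions \ref{p:prop} and \ref{p:lip} uniformly in $n$.

Assume first that the data are not exceptional. Then $(\theta^n,u^n)$ is bounded and uniformly Lipschitz in $x$. By Remark \ref{r:time}, it is also equicontinuous in $t$. A subsequence thus converges locally uniformly. The limit solves \eqref{eq:B} in the sense of distributions, as one sees by writing the equations in divergence form and taking the curl of the second one. It inherits all the bounds by Fatou's lemma. Those of Remark \ref{r:time} give its continuity in time with values in $B^s_{p,q}$ (weak if $q=\infty$).

For exceptional data, $N$ is still uniformly bounded, and only the compactness has to be checked. If $p=1$, it follows from the previous case, since $B^s_{1,q}\subset B^2_{2,1}$. If $p=\infty$, let $a_n(t)$ be the trajectory of $u^n$ issued from the origin, and replace $(\theta^n,u^n)$ with
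$$
\bigl(\theta^n(t,x+a_n(t)),\ u^n(t,x+a_n(t))-a_n'(t)\bigr).
$$
This is again a solution, with the same $N$, and now $u^n(t,0)=0$. Hence $u^n$ is locally bounded, uniformly in $n$. So are $\partial_t\theta^n$ and, by \eqref{eq:blocks} and \eqref{eq:com}, each $\partial_t\ddj u^n$. Moreover,
$$
u^n(t,x)=\sum_{j\in\Z}\bigl(\ddj u^n(t,x)-\ddj u^n(t,0)\bigr),
$$
and the $j$-th term is $O(\min(2^{-j},2^{2j/r}|x|))$ because $\nabla u^n$ is bounded in $L^\infty\cap L^r$. The sequence is therefore locally equicontinuous, and we pass to the limit as before.

In all cases $T^*\ge T$, which completes the proof of Theorem \ref{th:main}.\qed

\appendix
\section{}

Let $\chi$ be a smooth radial function, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. We set $S_j:=\chi(2^{-j}D)$ and $\ddj:=S_j-S_{j-1}$, and
$$
\|f\|_{\dB^\sigma_{p,q}}:=\bigl\|(2^{j\sigma}\|\ddj f\|_p)_{j\in\Z}\bigr\|_{\ell^q},\qquad
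\|f\|_{B^\sigma_{p,q}}:=\|S_0f\|_p+\bigl\|(2^{j\sigma}\|\ddj f\|_p)_{j\ge1}\bigr\|_{\ell^q}.
$$
Other choices of $\chi$ give equivalent norms. If $\sigma>0$, the second norm is equivalent to $\|f\|_p+\|f\|_{\dB^\sigma_{p,q}}$.

We use Bernstein's inequalities (see \cite[Section 2.1]{BCD}). On functions with spectrum in an annulus of size $2^j$, a smooth homogeneous multiplier of degree $d$ has norm $O(2^{jd})$ in every $L^p$. In addition, $S_j$ and $\ddj$ map $L^{p_1}$ to $L^{p_2}$ with norm $O(2^{2j(1/p_1-1/p_2)})$ if $p_1\le p_2$. It follows that $B^s_{p,q}\subset B^1_{\infty,1}$ under \eqref{eq:C}, that $S_0\cP\div=\sum_{j\le0}\ddj\cP\div$ is bounded on $L^1$, and that
\begin{gather}
\|\theta\|_{\dB^1_{\infty,1}}\approx\|\nabla\theta\|_{\dB^0_{\infty,1}},\qquad
\|u\|_{\dB^1_{\infty,1}}\approx\|\nabla u\|_{\dB^0_{\infty,1}}\approx\|\omega\|_{\dB^0_{\infty,1}}\quad\text{if }\div u=0,\label{eq:equiv}\\
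\|f\|_\infty\le\|f\|_{\dB^0_{\infty,1}}\le c(r)\|f\|_{B^0_{\infty,1}\cap L^r}\quad\text{if }f\in L^r,\ r<\infty.\label{eq:embed}
\end{gather}

Our first lemma is a commutator estimate of a classical type, usually derived from Bony's decomposition (see \cite[Lemma 2.100]{BCD} and the Appendix of \cite{D}). The two kernel bounds below are familiar from Friedrichs' commutator lemma. The point is that they suffice, once the interaction of two low frequencies has been discarded.

\begin{lemma}\label{l:com}
Let $Q_j$ be $\ddj$ or $\cP\ddj$. Let $u$ and $f$ be bounded Lipschitz functions, with $\div u=0$. Then, for $1\le p\le\infty$,
\begin{equation}\label{eq:com}
\|[u\cdot\nabla,Q_j]f\|_p\le C\bigl(\|\nabla u\|_\infty\|f-S_{j-4}f\|_p+\|\nabla f\|_\infty\|u-S_{j-4}u\|_p\bigr).
\end{equation}
Consequently, if $\sigma>0$ and $1\le q\le\infty$,
$$
\bigl\|2^{j\sigma}\|[u\cdot\nabla,Q_j]f\|_p\bigr\|_{\ell^q}\le C_\sigma\bigl(\|\nabla u\|_\infty\|f\|_{\dB^\sigma_{p,q}}+\|\nabla f\|_\infty\|u\|_{\dB^\sigma_{p,q}}\bigr).
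$$
\end{lemma}

\begin{proof}
The operator $Q_j$ is the convolution with $h_j=4^jh(2^j\cdot)$, for a scalar or matrix valued Schwartz function $h$. Let $R(u,f):=[u\cdot\nabla,Q_j]f$. Summing over $k$ and using $\div u=0$, we have
\begin{align*}
R(u,f)(x)&=\int\bigl(u^k(x)-u^k(y)\bigr)\,h_j(x-y)\,\partial_kf(y)\,dy\\
&=\int\bigl(u^k(x)-u^k(y)\bigr)\,\partial_kh_j(x-y)\,f(y)\,dy.
\end{align*}
The first line gives $\|R(u,f)\|_p\le C\|u\|_p\|\nabla f\|_\infty$. The second gives $\|R(u,f)\|_p\le C\|\nabla u\|_\infty\|f\|_p$, because the $L^1$ norm of $|x|\,\nabla h_j$ is independent of $j$.

Let $u^\flat:=S_{j-4}u$ and $f^\flat:=S_{j-4}f$. Both $f^\flat$ and $u^\flat\cdot\nabla f^\flat$ have spectrum in $\{|\xi|\le2^{j-2}\}$, so $Q_j$ annihilates them and $R(u^\flat,f^\flat)=0$. Hence
$$
R(u,f)=R(u,f-f^\flat)+R(u-u^\flat,f^\flat).
$$
Apply the second bound to the first term and the first bound to the second term. As $\|\nabla f^\flat\|_\infty\le C\|\nabla f\|_\infty$, we get \eqref{eq:com}. The last assertion follows from $\|f-S_{j-4}f\|_p\le\sum_{k\ge j-3}\|\ddk f\|_p$, the same inequality for $u$, and Young's inequality for series.
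\end{proof}

The second lemma is due to M. Vishik \cite{V}, and its proof is the known one (compare \cite[Section 2.1]{BCD}).

\begin{lemma}\label{l:vishik}
Let $\phi$ be a measure preserving diffeomorphism of $\R^2$ such that $\|\nabla\phi^{\pm1}\|_\infty\le L$. If $f\in\dB^0_{\infty,1}$ and $f=\sum_j\ddj f$, then
$$
\|f\circ\phi\|_{\dB^0_{\infty,1}}\le C(1+\log L)\|f\|_{\dB^0_{\infty,1}}.
$$
\end{lemma}

\begin{proof}
Let $f_j:=\ddj f$. Fix $x$, and let $g(y)$ be the kernel of $\ddk$ evaluated at $x-y$. Then
$$
\ddk(f_j\circ\phi)(x)=\int g\,(f_j\circ\phi)\,dy=\int(g\circ\phi^{-1})\,f_j\,dy,
$$
which is at most $C\|f_j\|_\infty$ in absolute value. In the first integral, write $g=\div\nabla\Delta^{-1}g$ and integrate by parts. This gives the bound
$$
L\|\nabla\Delta^{-1}g\|_1\|\nabla f_j\|_\infty\le CL2^{j-k}\|f_j\|_\infty.
$$
In the second integral, do the same with $f_j$. This gives
$$
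L\|\nabla g\|_1\|\nabla\Delta^{-1}f_j\|_\infty\le CL2^{k-j}\|f_j\|_\infty.
$$
So $\|\ddk(f_j\circ\phi)\|_\infty\le C\min(1,L2^{-|j-k|})\|f_j\|_\infty$. The sum over $k$ is at most $C(1+\log L)\|f_j\|_\infty$, and it remains to sum over $j$.
\end{proof}

\end{document}
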